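\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aff}{\mathbf A}
\newcommand{\Pro}{\mathbf P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{On the Grothendieck--Serre conjecture and purity for norms of arbitrary affine groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Panin reduced the Grothendieck--Serre conjecture over a finite field to simply connected groups. His main tool is a purity theorem for $S\mapsto C(S)/\mu(G(S))$, where $\mu$ is a smooth morphism with reductive kernel from a reductive group to a torus.

We prove purity when $G$ is an arbitrary affine algebraic group, $C$ is an arbitrary smooth affine commutative group and $\mu$ is an arbitrary homomorphism, and for twisted forms of such data. The base may be any field or any discrete valuation ring, and $G$ need not have good reduction. A relative version holds over any noetherian normal domain. We extend the reduction to $\ker\mu$ and the second purity theorem accordingly.

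In this generality purity fails for ramified regular local rings, and for regular rings that are not geometrically regular. Counterexamples are given in the last section.
\end{abstract}

\section{Introduction}

Throughout, $O$ is a noetherian normal domain with fraction field $F$. Unless stated otherwise, $R$ is a semi-local domain over $O$, with fraction field $K$, of one of two kinds:
\begin{itemize}
\item[(a)] $R$ is the semi-local ring of finitely many points on a smooth affine $O$-scheme;
\item[(b)] $O$ is a field or a Dedekind domain, and $R$ is noetherian and flat over $O$ with geometrically regular fibres.
\end{itemize}
Let $\Sigma$ be the set of $f\in R$ which are non-zero in the regular local ring $R_{\mathfrak m}/(\mathfrak m\cap O)R_{\mathfrak m}$ for every maximal ideal $\mathfrak m$. Put
$$R^\eta=\Sigma^{-1}R .$$
This is the semi-local ring of the generic points of the fibre components through the closed points. If $O$ is a field, then $R^\eta=K$. A prime $\mathfrak p\subset R$ is called \emph{horizontal} if $\mathfrak p\cap O=0$.

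Group schemes are affine and of finite type, and torsors are fppf torsors. Let $\Gamma$ be a smooth $O$-group and $P$ a $\Gamma$-torsor over $R$. A $\Gamma$-equivariant homomorphism $\mu_0$ of $O$-groups can be twisted by $P$ to a homomorphism of $R$-groups, which we call a \emph{form} of $\mu_0$. In the same way $F$-groups give forms over $R\otimes_OF$. Every homomorphism from a reductive $R$-group to an $R$-torus is a form of a homomorphism $G_0\to C_0$ of split groups. Here $\Gamma=G_0^{\rm ad}\rtimes\Pi$ for a finite group $\Pi$; see \cite[X, 5.16 and XXIV, 1.3]{SGA3}.

The Grothendieck--Serre conjecture predicts that a generically trivial torsor under a reductive group over a regular local ring is trivial. For smooth varieties over a finite field, Panin \cite{Pa1} reduced it to simply connected groups. The principle behind that reduction holds for all smooth groups.

\begin{thm}\label{Main}
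Let $\mu_0:G_0\to C_0$ be a faithfully flat homomorphism of smooth $O$-groups, with $C_0$ commutative. Let $\mu:G\to C$ be a form of $\mu_0$ over $R$ and let $H=\ker\mu$. Then every $G$-torsor which is trivial over $R^\eta$ is induced from an $H$-torsor which is trivial over $K$.
\end{thm}

When $O$ is a field this can be iterated along the derived series. The Grothendieck--Serre property for any form of a smooth group therefore follows from that property for the last term of its derived series.

We turn to purity, which is our main result. Fix a smooth commutative $O$-group $C_0$, an \emph{arbitrary} $F$-group $G_0$ and an \emph{arbitrary} homomorphism $\mu_0:G_0\to C_{0,F}$. Let $(G,C,\mu)$ be a form of these data. Thus $C$ is an $R$-group, while $G$ is given only over $R\otimes_OF$.

\begin{thm}[Theorem A]\label{A}
Let $T$ be a $C$-torsor over $R$ and let $c\in T(K)$. Suppose that
$$c\in T(S)\cdot\mu(G(K))$$
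for $S=R^\eta$, and for $S=R_{\mathfrak p}$ whenever $\mathfrak p$ is horizontal of height one. Then $c\in T(R)\cdot\mu(G(K))$.
\end{thm}

If $O$ is Dedekind and $R$ is local, then $R^\eta$ is $K$ or the localization at one prime of height one. Taking $T=C$ we get purity in the usual sense.

\begin{cor}\label{Purity}
Suppose that $O$ is a field, or that $O$ is Dedekind and $R$ is local. Then
\begin{equation}\label{pur}
\bigcap_{{\rm ht}\,\mathfrak p=1}C(R_{\mathfrak p})\,\mu(G(K))=C(R)\,\mu(G(K)).
\end{equation}
\end{cor}

A second purity result, for arbitrary central subgroups, is Theorem~\ref{Central}.

The strongest statement one could ask for is (\ref{pur}) for all these data and all regular local rings flat over $O$. It is false. Proposition~\ref{Counter} shows that (\ref{pur}) fails in dimension two if $R$ is allowed to be ramified, if $R$ is regular but not geometrically regular over a field, or if $G$ is allowed to be an arbitrary smooth $R$-group.

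Purity theorems for norms go back to Colliot-Th\'el\`ene, Parimala and Sridharan \cite{CTPS} and to Rost \cite{Ro}; see also \cite{CTO} and \cite{Za}. The closest earlier results are Panin's \cite{Pa1,Pa2,Pa3}. There $R$ contains a field, $G$ is reductive, $C$ is a torus and $\mu$ is smooth. The conjecture itself was proved in equal characteristic by Fedorov and Panin \cite{FP} and by Panin \cite{Pa4}. In the unramified case \v{C}esnavi\v{c}ius and Fedorov \cite{CF} reduced it to simply connected groups, and Liu \cite{Li} proved it. Bouthier, \v{C}esnavi\v{c}ius and Scavia \cite{BCS} proved its analogue for constant smooth groups over any field. We do not settle the conjecture for ramified rings. What is new here is that the groups may be non-reductive or have bad reduction, that $\mu$ is unrestricted, and that the base may be singular.

The element of $\mu(G(K))$ that cancels the poles of $c$ will be a product of Rosenlicht--Serre local symbols on a relative curve. To show that it lies in $\mu(G(K))$ we take norms to the line. This follows \cite{Pa1} and the norm principle of Gille \cite{Gi1} and Merkurjev \cite{Me}, and it uses a theorem of \cite{BCS} on torsors over $\Pro^1$. To show that it cancels the poles we work one valuation at a time. For this reason the polar divisor need only be quasi-finite over $R$, as in the argument of Gillet and Levine \cite{GL}. No finite presentation of the curve over $\Aff^1_R$ is needed.

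The paper is organized as follows. Section~\ref{SNorms} recalls norms and symbols. Sections~\ref{SUnr} and~\ref{SInt} prove the two properties of symbols just described, and Section~\ref{SSection} combines them. Theorem~A is proved in Section~\ref{SA}, the second purity theorem in Section~\ref{SCentral}, and Theorem~\ref{Main} in Section~\ref{SMain}. Section~\ref{SEx} contains examples and counterexamples.

\section{Norms and local symbols}\label{SNorms}

Let $C$ be a commutative group over a scheme $S$ and let $D\to S$ be finite locally free. There is a norm homomorphism $N_{D/S}:C(D)\to C(S)$; see \cite[XVII, 6.3]{SGA4} or \cite[\S2]{Pa1}. It commutes with base change, is multiplicative on disjoint unions, and is the identity for $D=S$. Over an algebraically closed field it is the product of the values at the points of $D$, counted with multiplicities. We write $c(D)$ for $N_{D/S}(c|_D)$.

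Now let $K$ be any field, $C$ a smooth commutative $K$-group, and $Y$ a smooth affine geometrically connected curve over $K$. Let $0\ne f\in\cO(Y)$, put $Z=\{f=0\}$, and let $c:Y\setminus Z\to C$ be a morphism. Let $\widetilde Y$ be the smooth completion of $Y_{\bar K}$. Call a point of $\widetilde Y$ \emph{marked} if it lies in $Z_{\bar K}$ or outside $Y_{\bar K}$.

\begin{thm}[Rosenlicht, Serre; {\cite[Ch.~III and V]{Se}}]\label{RS}
There are an integer $n\ge2$ and homomorphisms $\varphi\mapsto(c,\varphi)_y$ from $\bar K(Y)^\times$ to $C(\bar K)$, one for each $y\in\widetilde Y(\bar K)$, such that:
\begin{itemize}
\item[(i)] $(c,\varphi)_y=c(y)^{v_y(\varphi)}$ if $y$ is not marked;
\item[(ii)] $(c,\varphi)_y=1$ if $y$ is marked and $v_y(\varphi-1)\ge n$;
\item[(iii)] $\prod_y(c,\varphi)_y=1$;
\item[(iv)] for marked $y$, the induced map $(\cO_y/\mathfrak m_y^n)^\times\to C(\bar K)$ is a morphism of algebraic groups.
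\end{itemize}
The symbols are unique and are compatible with extension of the algebraically closed field.
\end{thm}

Fix such an $n$. Put $Z_n=\{f^n=0\}$ and $\mathbb U=R_{Z_n/K}\Gm$. Thus $\mathbb U$ is the group of units of the finite $K$-algebra $\cO(Z_n)$, and it is open in an affine space. By (ii) and (iv) we have a homomorphism of algebraic groups
$$\theta:\mathbb U_{\bar K}\to C_{\bar K},\qquad \theta(u)=\prod_{z\in Z(\bar K)}(c,u)_z .$$
For a subset $Z'\subset Z$ we write $\theta_{Z'}$ for the corresponding partial product. The symbol of a constant $a$ is $a^{v_y(\varphi)}$, so these maps do not change when $c$ is multiplied by a constant. Hence they are also defined when $c$ takes values in a $C$-torsor over $K$.

We shall use the following embedding twice.

\begin{lem}\label{Embed}
Let $O$ be a field or a Dedekind domain. Let $M$ be a flat commutative $O$-group on which a smooth $O$-group $\Gamma$ acts. There is a commutative finite locally free $O$-algebra $B$ with an action of $\Gamma$, and an equivariant closed embedding $M\subset Q=R_{B/O}\Gm$. The quotient $Q/M$ is a smooth affine $O$-group.
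\end{lem}

\begin{proof}
Embed $M\rtimes\Gamma$ as a closed subgroup of some ${\rm GL}(L)$. Let $B_F$ be the smallest linear subspace of ${\rm End}(L_F)$ containing the subscheme $M_F$. It is dual to the coalgebra of matrix coefficients of $M_F$, so it is a commutative subalgebra. It is stable under conjugation by $\Gamma_F$. Put $B=B_F\cap{\rm End}(L)$. By flatness $B$ is $\Gamma$-stable and $M\subset Q$. The quotient $Q/M$ is a separated group scheme, smooth because $Q$ is smooth. It is affine because its generic fibre is affine. For its existence and for this criterion of affineness see \cite{An}.
\end{proof}

\section{Unramified elements}\label{SUnr}

In this section $K$ is an infinite field, $C$ is a smooth commutative $K$-group and $\mu:G\to C$ is any homomorphism of $K$-groups. For a closed point $a$ of a smooth $K$-curve, let $\hat\cO_a$ be the completed local ring and $\hat K_a$ its fraction field. A rational map from the curve to $C$ is \emph{unramified at $a$} if it belongs to the subgroup
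$$C(\hat\cO_a)\,\mu(G(\hat K_a))\subset C(\hat K_a).$$

We need the following theorem. For reductive groups it is in \cite{Gi2}.

\begin{thm}[\cite{BCS}]\label{Line}
Let $H$ be a smooth affine group over a field $K$. An $H$-torsor over $\Pro^1_K$ which is trivial at one $K$-point is trivial at every $K$-point.
\end{thm}

The kernel of $\mu$ need not be smooth, so applying this takes an extra step.

\begin{lem}\label{TwoValues}
Let $\omega\in C(K(t))$ be unramified at all closed points of $\Pro^1_K$. Suppose that $\omega$ is regular at $0$ and $\infty$ and that $\omega(\infty)=1$. Then $\omega(0)\in\mu(G(K))$.
\end{lem}

\begin{proof}
The largest smooth closed subgroup of $G$ has the same points as $G$ over every separable extension of $K$ \cite[Lemma C.4.1]{CGP}. The fields $\hat K_a$ are separable over $K$, so we may assume that $G$ is smooth. The image of $\omega$ in the affine group $C/\mu(G)$ is regular on $\Pro^1_K$, hence equal to $1$. So we may replace $C$ by $\mu(G)$. Then $G\to C$ is a torsor under $H=\ker\mu$.

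Consider $\omega^*G$ on the open set where $\omega$ is regular. At each remaining point $a$ write $\omega=\mu(g_a)c_a$ with $c_a\in C(\hat\cO_a)$. Left translation by $g_a$ identifies $c_a^*G$ with $\omega^*G$ over $\hat K_a$. Formal patching of affine schemes gives an $H$-torsor $\mathcal E$ on $\Pro^1_K$ whose fibres at $0$ and $\infty$ are $\mu^{-1}(\omega(0))$ and $H$. We must show that the first fibre has a $K$-point.

The derived group $G^{\rm der}$ is smooth and is contained in $H$, and $M=H/G^{\rm der}$ is commutative. We claim that the $M$-torsor $\mathcal M=\mathcal E/G^{\rm der}$ is induced from $\cO(1)$ by a cocharacter $\lambda:\Gm\to M$.

Choose $M\subset Q=R_{B/K}\Gm$ as in Lemma~\ref{Embed}. A line bundle on $\Pro^1_B$ is a power of $\cO(1)$ on each connected component. So the $Q$-torsor induced from $\mathcal M$ is $\lambda_*\cO(1)$ for some $\lambda:\Gm\to Q$. Its image under $Q\to Q/M$ is trivial. Hence all weights of $\lambda$ on a faithful representation of $Q/M$ are zero, and $\lambda$ takes values in $M$. The difference of $\mathcal M$ and $\lambda_*\cO(1)$ therefore comes from a morphism $\Pro^1_K\to Q/M$. Such a morphism is constant. As the difference is trivial at $\infty$, it is trivial. This proves the claim.

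It follows that $\mathcal E$ reduces to the inverse image $H'\subset H$ of the torus $\lambda(\Gm)$. After translating the reduction by an element of $M(K)$, we may assume that it is trivial at $\infty$. The group $H'$ is an extension of a torus by $G^{\rm der}$, so it is smooth. Theorem~\ref{Line} completes the proof.
\end{proof}

\begin{prop}\label{NormPrinciple}
Let $Y$, $Z$ and $c$ be as in Section~\ref{SNorms}. If $c$ is unramified at all points of $Z$, then $\theta(\mathbb U(K))\subset\mu(G(K))$.
\end{prop}

\begin{proof}
Call $u\in\mathbb U$ \emph{general} if $1-u$ is a unit and $u$ generates the algebra $\cO(Z_n)$. This is an open condition. It can be satisfied over $\bar K$, where $Z_n$ is a disjoint union of schemes $\Spec\bar K[t]/(t^r)$. Since $K$ is infinite and $\mathbb U$ is open in an affine space, every element of $\mathbb U(K)$ is a quotient of two general elements. So let $u\in\mathbb U(K)$ be general.

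Choose $\psi\in\cO(Y)$ with $\psi|_{Z_n}=(1-u)^{-1}$. By adding a suitable multiple of $f^n$, we arrange that $\psi$ has a pole of order at least $n$ at every point at infinity. Then $\psi:Y\to\Aff^1_K$ is finite and flat, it embeds $Z_n$, and $0,1\notin\psi(Z)$. Put
$$\zeta=N_{K(Y)/K(t)}(c)\in C(K(t)).$$
It is regular outside $\psi(Z)$, and there $\zeta(a)=c(\psi^{-1}(a))$.

Let $a=\psi(z)$ with $z\in Z$. Since $\psi$ embeds $Z_n$ and $n\ge2$, the map $\hat\cO_a\to\hat\cO_z$ is an isomorphism and no other point above $a$ lies in $Z$. In $C(\hat K_a)$ the element $\zeta$ is the product of the local norms of $c$. The factor at $z$ is $c$ itself, and the other factors lie in $C(\hat\cO_a)$. Thus $\zeta$ is unramified on $\Aff^1_K$, and so is
$$\omega(t)=\zeta(t)\,\zeta(t+1)^{-1}.$$

Let $a\in\bar K$ with $a,a+1\notin\psi(Z)$. Apply Theorem~\ref{RS}(iii) to the function $(\psi-a-1)/(\psi-a)$. The symbols at infinity are trivial by (ii), and we get
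$$\omega(a)=\theta\Bigl(1+\frac1{a-\psi}\Bigr).$$
The argument of $\theta$ is a rational map $\Pro^1\dashrightarrow\mathbb U$ in the variable $a$. It is regular at $\infty$ with value $1$, and its value at $0$ is $u$. So $\omega$ is regular at $\infty$, $\omega(\infty)=1$ and $\omega(0)=\theta(u)$. Now apply Lemma~\ref{TwoValues}.
\end{proof}

\section{Integrality of symbols}\label{SInt}

In this section and the next, $R$ is \emph{any} noetherian normal semi-local domain, $C$ is a smooth commutative $R$-group and $T$ is a $C$-torsor over $R$.

Let $Y$ be a connected smooth affine curve over $R$ with a section $e$, and let $I$ be the ideal of $e$. Then $Y_K$ is geometrically connected. Let $f\in\cO(Y)$ be such that $e^*f\ne0$ and $Z=\{f=0\}$ is quasi-finite over $R$. Let $c:Y\setminus Z\to T$ be an $R$-morphism. On the generic fibre Section~\ref{SNorms} gives $n$, $\mathbb U$ and $\theta$. Let $W\subset Y$ be the closed subscheme defined by $f^nI$. It is quasi-finite over $R$.

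For a prime $\mathfrak p$ of height one let $V$ be the completed strict henselization of $R_{\mathfrak p}$. Since $V$ is henselian,
$$W_V=W'\sqcup W'',$$
where $W'$ is finite over $V$ and $W''$ has empty closed fibre. The section $e$ lies in $W'$. Write $Z_V=Z'\sqcup Z''$ accordingly.

\begin{lem}\label{Local}
Let $\varphi\in I$ generate the invertible module $I|_W$. Then $c(e_K)\,\theta_{Z'}(\varphi)\in T(V)$.
\end{lem}

\begin{proof}
The torsor $T$ is trivial over $V$, so we may assume that $T_V=C_V$. Embed $Y_V$ in a normal projective flat $V$-curve $\bar Y$. Because $V$ is henselian, the components of the closed fibre which do not meet $Y_V$ can be contracted, and the result is again normal and projective \cite[\S6.7, Theorem 1 and Proposition 4]{BLR}. So we may assume that $\partial=\bar Y\setminus Y_V$ is finite over $V$.

Let $W_\infty\subset\bar Y$ be defined by the $n$-th power of the ideal of the closed set $\partial\cup Z''$. It is finite over $V$ and disjoint from $W'$. By Serre vanishing, for a sufficiently ample line bundle $L$ there are sections $s$ of $L$ and $s'$ of $L(-e)$ such that $s$ generates $L$ along $W'\sqcup W_\infty$ and
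$$s'|_{W'}=\varphi s|_{W'},\qquad s'|_{W_\infty}=s|_{W_\infty}.$$
Then $s'$ generates $L(-e)$ along $W'\sqcup W_\infty$. The zero divisors $D$ of $s$ and $D'$ of $s'$ are proper over $V$ and lie in the affine smooth curve $Y_V\setminus Z_V$. Hence they are finite and flat, and $c(D),c(D')\in C(V)$.

The rational function $s'/s$ has divisor $e+D'-D$. Its symbols at $Z''$ and at infinity are trivial, and its symbols at $Z'$ are those of $\varphi$. Reciprocity gives
$$c(e_K)\,\theta_{Z'}(\varphi)=c(D)\,c(D')^{-1}\in C(V).\qedhere$$
\end{proof}

It remains to choose one $\varphi$ for which the symbols at $Z''$ are integral for all $\mathfrak p$.

\begin{prop}\label{Integral}
There is $u\in\mathbb U(K)$ such that $c(e_K)\,\theta(u)\in T(R)$.
\end{prop}

\begin{proof}
We may assume that $R$ is not a field, so that $K$ is infinite. Proposition~\ref{NormPrinciple} with $G=C_K$ shows that $\theta(\mathbb U(K))\subset C(K)$.

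By Zariski's main theorem $W$ is a dense open subscheme of a finite $R$-scheme $\bar W$. Let $\mathfrak b$ be the ideal of $\bar W\setminus W$. This closed set does not meet the generic fibre, so its image in $\Spec R$ contains only finitely many primes of height one. Call them \emph{exceptional}. For the other primes of height one $Z''$ is empty.

The section $e$ is closed in $\bar W$. Glue $I|_W$ to the structure sheaf of $\bar W\setminus e$, using the inclusion $I\subset\cO_Y$. This gives a line bundle on the semi-local scheme $\bar W$. For every $m$ it has a generator which is congruent to $1$ modulo $\mathfrak b^m$. Restrict this generator to $W$ and lift it to $\varphi_m\in I$. Since $e_K\notin Z$, the function $\varphi_m$ defines an element $u_m\in\mathbb U(K)$.

Let $\mathfrak p$ have height one, and let $\bar V$ be the valuation ring of an algebraic closure of the fraction field of $V$. The finite $V$-scheme $\bar W_V$ is a disjoint union of local schemes. Those whose closed points lie in $W_V$ make up $W'$. On the others $\mathfrak b$ is topologically nilpotent, and their generic fibres make up $W''$. Hence $\varphi_m|_{W''}\to1$ as $m\to\infty$. By Theorem~\ref{RS}(iv) the map $\theta_{Z''}$ is continuous, and $C(\bar V)$ is an open neighbourhood of $1$. So $\theta_{Z''}(\varphi_m)\in C(\bar V)$ for all large $m$.

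Choose $m$ large enough for all the exceptional primes. By Lemma~\ref{Local} the $K$-point $c(e_K)\theta(u_m)$ lies in $T(\bar V)$ for every $\mathfrak p$ of height one. Now $T$ is affine, $\bar V\cap K=R_{\mathfrak p}$ and $R=\bigcap R_{\mathfrak p}$. Therefore this point lies in $T(R)$.
\end{proof}

\section{Smooth schemes with a section}\label{SSection}

Keep $R$, $C$ and $T$ as in Section~\ref{SInt}, and let $\mu:G\to C_K$ be any homomorphism of $K$-groups.

\begin{thm}\label{Key}
Let $Y$ be a connected smooth affine $R$-scheme with a section $e$. Let $f\in\cO(Y)$ with $e^*f\ne0$, and let $c\in T(Y_f)$. Assume the following.
\begin{itemize}
\item[(1)] For each maximal ideal $\mathfrak m\subset R$, the function $f$ is non-zero in the local ring of the fibre $Y_{k(\mathfrak m)}$ at $e(\mathfrak m)$.
\item[(2)] There are finitely many non-empty open sets $Y_i\subset Y_K$, which together with $(Y_K)_f$ contain all points of codimension one, and elements
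$$c_i\in T(Y_i),\qquad g_i\in G(\cO_{Y_K,e_K}),$$
such that $c=c_i\,\mu(g_i)$ at the generic point of $Y$.
\end{itemize}
Then $c(e_K)\in T(R)\,\mu(G(K))$.
\end{thm}

\begin{proof}
Let $d$ be the relative dimension of $Y$. The assertion is clear if $R$ is a field or $d=0$, so we exclude these cases. Let $I$ be the ideal of $e$, and let $B\subset Y_K$ be the complement of the union in (2). Then $\dim B\le d-2$ and $e_K\notin B$. We cut $Y$ down to a curve.

For each $\mathfrak m$ choose parameters $x_1,\dots,x_d$ of the fibre at the rational point $e(\mathfrak m)$. A non-zero power series stays non-zero after a suitable substitution $x_j=x_1^{a_j}$ for $j\ge2$. So by (1) there are $a_j\ge1$ such that $f$ and the elements $x_j-x_1^{a_j}$ generate an ideal primary to the maximal ideal. This property depends only on finite jets of these elements. By the Chinese remainder theorem there are $t_2,\dots,t_d\in I$ with the required jets at all the points $e(\mathfrak m)$.

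We may still change each $t_j$ by an element of $\mathfrak aI$, where $\mathfrak a$ is a product of high powers of the maximal ideals of these points. No point of $B$ contains $\mathfrak aI$. By prime avoidance for cosets \cite[Theorem 124]{Ka} we may therefore choose $t_2,\dots,t_d$ in turn so that $t_j$ vanishes on no component of $B\cap\{t_2=\dots=t_{j-1}=0\}$. Then
$$Y'=\{t_2=\dots=t_d=0\}$$
contains $e$ and does not meet $B$. At the closed points of $e$ it is a smooth curve over $R$, and $Z=Y'\cap\{f=0\}$ is quasi-finite over $R$. Both conditions are open. Replace $Y'$ by a connected affine open neighbourhood of $e$ on which they hold.

Every $g_i$ is regular at $e_K$, hence at the generic point of $Y'$. Every point of $Z_K$ lies in some $Y_i$. Identify $T_K$ with $C_K$ by means of $c(e_K)$. Then $c|_{Y'_K}$ is unramified at all points of $Z_K$. Proposition~\ref{Integral} gives $u\in\mathbb U(K)$ with $c(e_K)\theta(u)\in T(R)$, and $\theta(u)\in\mu(G(K))$ by Proposition~\ref{NormPrinciple}.
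\end{proof}

\section{Proof of Theorem A}\label{SA}

We return to the rings (a) and (b) and put $U=\Spec R$.

\begin{lem}\label{Spread}
Let $f\in\Sigma$. Suppose we are given finitely many finitely presented data over $R$, over $R\otimes_OF$, and over principal localizations of these rings. Then they descend, together with $f$, along an $O$-morphism $U\to X=\Spec A$, where $X$ is smooth and integral, such that:
\begin{itemize}
\item[(i)] $f$ is non-zero in the local ring of the $O$-fibre of $X$ at the image of each closed point of $U$;
\item[(ii)] each horizontal prime of $A$ of height one which contains $f$ is contained in the inverse image of a horizontal prime of $R$ of height one.
\end{itemize}
\end{lem}

\begin{proof}
The ring $R$ is a filtered colimit of smooth $O$-algebras, which may be taken to be domains. In case (a) we use open neighbourhoods of the given points, and in case (b) Popescu's theorem \cite{Po}. So the data descend. Property (i) holds because the local ring in question maps to $R_{\mathfrak m}/(\mathfrak m\cap O)R_{\mathfrak m}$.

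Shrink $X$ so that each component of $\{f=0\}$ contains the image of a closed point of $U$. In case (a) this gives (ii). In case (b) the semi-local ring of $X$ at these images is regular, hence factorial. So each component is defined there by one element $q$. The image of $q$ in $R$ is a non-unit dividing $f$. It therefore lies in a prime $\mathfrak p$ of height one which contains $f$. This prime is horizontal: otherwise $\mathfrak pR_{\mathfrak m}=(\mathfrak m\cap O)R_{\mathfrak m}$ for any maximal ideal $\mathfrak m\supset\mathfrak p$, contrary to $f\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
After multiplying $c$ by an element of $\mu(G(K))$, we may assume that $c\in T(R_f)$ with $f\in\Sigma$. Let $\mathfrak p_1,\dots,\mathfrak p_r$ be the horizontal primes of height one which contain $f$. By hypothesis
$$c=c_i\,\mu(g_i),\qquad c_i\in T(R_{h_i}),\quad h_i\notin\mathfrak p_i,\quad g_i\in G(R_b\otimes_OF),$$
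for some non-zero $b\in R$. Apply Lemma~\ref{Spread} to the $\Gamma$-torsor $P$ which defines our form, to $T$, and to these elements and equalities. We obtain a pair $(P_X,T_X)$ over $X$. By (ii), the open sets where $f$ or one of the $h_i$ is invertible contain all points of codimension one of $X_F$.

Over $U\times_OX$ consider the scheme of isomorphisms between the pull-backs of the pairs $(P,T)$ and $(P_X,T_X)$. It is \'etale locally isomorphic to $\Gamma\times C_0$, so it is smooth and affine over $U$. The graph of $U\to X$ and the identity isomorphism define a section $e$. Let $Y$ be the connected component containing $e$, and let $q:Y\to X$ be the projection.

The tautological isomorphism identifies the pull-backs by $q$ of the twisted groups, of the twisted homomorphism and of $T_X$ with the pull-backs of $G$, $C$, $\mu$ and $T$ from $U$. So we may regard $q^*c$ as an element of $T(Y_f)$. Its value at $e_K$ is $c$.

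We check the hypotheses of Theorem~\ref{Key}. Each fibre of $Y\to U$ is flat over the corresponding $O$-fibre of $X$. For the closed fibres this and (i) give condition (1). For the generic fibre it shows that points of codimension one of $Y_K$ map to points of codimension at most one of $X_F$. The elements $q^*g_i$ are regular at $e_K$, because $b\ne0$ in $R$. So $q^*c_i$ and $q^*g_i$ satisfy condition (2). Theorem~\ref{Key} gives $c\in T(R)\mu(G(K))$.
\end{proof}

\section{One more purity result}\label{SCentral}

Let $O$ be a field or a Dedekind domain. Let $N_0$ be any flat commutative $O$-group and let $G_0$ be any $F$-group containing $N_{0,F}$ as a central subgroup. Let $(N,G)$ be a form of this pair, and let
$$\delta:(G/N)(K)\to H^1(K,N)$$
be the boundary homomorphism. For a ring $S$ with $R\subset S\subset K$, let $\mathcal F(S)$ be the image of $H^1(S,N)$ in $H^1(K,N)/{\rm Im}\,\delta$.

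\begin{thm}\label{Central}
One has $\mathcal F(R)=\mathcal F(R^\eta)\cap\bigcap_{\mathfrak p}\mathcal F(R_{\mathfrak p})$, where $\mathfrak p$ runs over the horizontal primes of height one.
\end{thm}

\begin{proof}
We use the construction of \cite{Pa1}, with Lemma~\ref{Embed} in place of an embedding in a permutation torus. Choose an equivariant embedding $N_0\subset Q_0$ as in that lemma. Put
$$C_0=Q_0/N_0,\qquad G_0^+=(G_0\times Q_{0,F})/N_{0,F},$$
with $N_{0,F}$ embedded antidiagonally. Twisting gives $Q$, $C$ and $\mu:G^+\to C$.

The group $Q$ is the group of units of a commutative finite locally free $R$-algebra. So $H^1(S,Q)=0$ for every semi-local $R$-algebra $S$, and the boundary map $\partial:C(S)\to H^1(S,N)$ is onto. For $c\in C(K)$ the fibre $\mu^{-1}(c)$ is the $G$-torsor induced from $\partial c$. Hence $c\in\mu(G^+(K))$ if and only if $\partial c\in{\rm Im}\,\delta$. So $\partial$ identifies $C(S)\mu(G^+(K))/\mu(G^+(K))$ with $\mathcal F(S)$ for all the rings in the statement. Apply Theorem~A.
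\end{proof}

\section{Proof of Theorem \ref{Main}}\label{SMain}

Let $E$ be a $G$-torsor with a section $s\in E(R_f)$, where $f\in\Sigma$. Put $T=E/H$. This is a $C$-torsor, and $E\to T$ is an $H$-torsor.

Apply Lemma~\ref{Spread} to $P$, $E$ and $s$. Define $Y$, $e$ and $q$ as in Section~\ref{SA}, using the pair $(P,E)$ in place of $(P,T)$. Since $G_0$ is smooth, $Y$ is again smooth and affine over $U$. We obtain $q^*s\in E(Y_f)$. Let $c\in T(Y_f)$ be its image. Condition (1) of Theorem~\ref{Key} holds as before.

On the generic fibre we can compare $q^*s$ with the constant section $s_K$:
$$q^*s=s_K\cdot g,\qquad g\in G((Y_K)_f).$$
So condition (2) holds with the single open set $Y_1=Y_K$, the constant section $c_1=c(e_K)$ and $g_1=g$.

Theorem~\ref{Key} gives $c(e_K)=c_0\,\mu(g_0)$ with $c_0\in T(R)$ and $g_0\in G(K)$. The fibre of $E\to T$ over $c_0$ is an $H$-torsor over $R$ which induces $E$. It contains the $K$-point $s_Kg_0^{-1}$. \qed

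\section{Examples}\label{SEx}

Here are some instances of the results in which the groups are not reductive $R$-groups or the base is not regular.

\begin{itemize}
\item[(1)] Let $O$ be a discrete valuation ring and let $R$ be local. For every central simple $F$-algebra $D$, ramified or not,
$$\bigcap_{{\rm ht}\,\mathfrak p=1}R_{\mathfrak p}^\times\,{\rm Nrd}(D_K^\times)=R^\times\,{\rm Nrd}(D_K^\times).$$
The same holds for norms from any finite extension of $F$, and for similarity factors of any non-degenerate quadratic form over $F$.

\item[(2)] Let $O=k$ be any field of characteristic $p$, and let $\Phi\in k[x_1,\dots,x_n]$ be any additive polynomial. Then
$$\bigcap_{{\rm ht}\,\mathfrak p=1}\bigl(R_{\mathfrak p}+\Phi(K^n)\bigr)=R+\Phi(K^n).$$
Purity also holds for $G\to G/G^{\rm der}$ when $G$ is any form of a pseudo-reductive $k$-group.

\item[(3)] Take $G=N$ in Theorem~\ref{Central}, with $R$ as in Corollary~\ref{Purity}. Then an $N$-torsor over $K$ which extends at every prime of height one extends over $R$. Here $N$ is any form of any flat commutative affine $O$-group.

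\item[(4)] Theorem~A applies to every homomorphism from a reductive $R$-group to an $R$-torus when $R$ is of kind (a), whatever the singularities of the normal domain $O$.
\end{itemize}

Finally we show that the remaining hypotheses cannot be dropped.

\begin{prop}\label{Counter}
In each of the following situations, (\ref{pur}) fails for some regular local ring $R$ of dimension two, with $C=\Gm$:
\begin{itemize}
\item[(i)] $R$ is flat over $O=\mathbb Z_{(p)}$ and ramified, and $G$ is a torus defined over $\mathbb Q$;
\item[(ii)] $R$ is an algebra over a field $k$ which is not geometrically regular over $k$, and $G$ is a smooth connected $k$-group;
\item[(iii)] $R$ is a local ring of a smooth surface over a field, and $G$ is a smooth affine $R$-group with connected fibres.
\end{itemize}
\end{prop}

\begin{proof}
Let $R$ be a regular local ring with regular parameters $x,y$ and residue field $\kappa$. Let $\mathcal N\subset K^\times$ be the group of non-zero elements $u^2-xyv^2$ with $u,v\in K$.

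The element $x$ is a unit at all primes of height one other than $(x)$. At $(x)$ we have $x=(-y^{-1})(-xy)$. So $x\in R_{\mathfrak p}^\times\mathcal N$ for all $\mathfrak p$ of height one.

On the other hand, $xy$ is not a square in the fraction field of the graded ring $\kappa[x,y]$. So the initial forms of $u^2$ and $xyv^2$ cannot cancel, and the $\mathfrak m$-adic order is even on $R^\times\mathcal N$. Hence $x\notin R^\times\mathcal N$.

It remains to realize $\mathcal N$ as $\mu(G(K))$. In each case $G$ is the group of units of a quadratic algebra and $\mu$ is the norm.

For (i), take $R=(\mathbb Z[x,y]/(xy-p))_{(x,y)}$ and the algebra $\mathbb Q(\sqrt p)$.

For (ii), take $R=\mathbb F_2[x,y,z]_{(x,y)}$, $a=z^2+xy$, $k=\mathbb F_2(a)$ and the algebra $k(\sqrt a)$. Its norm form is $u^2+av^2=(u+zv)^2+xyv^2$. By Corollary~\ref{Purity}, $R$ is not geometrically regular over $k$.

For (iii), take $R=k[x,y]_{(x,y)}$ and the algebra $R[w]/(w^2-xy)$.
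\end{proof}

\end{document}
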